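# Reaching the ground states of spinor condensates in logarithmic time via quadratic Zeeman control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We theoretically study how quickly a spin-1 condensate of $N$ atoms can reach its many-body ground states when the quadratic Zeeman energy is the only control. Within the single-mode approximation, we prove that the ground state at any point of the phase diagram off the transition lines can be prepared in a time $O(\ln N)$, with fidelity tending to one. This holds for both signs of the interaction and includes the weakly magnetized region that adiabatic microwave sweeps have failed to reach. A speed limit of the same order shows that the scaling is optimal wherever the time diverges. In particular, twin-Fock and balanced Dicke states require a time $\Theta(\ln N)$.

---

A spin-1 Bose-Einstein condensate has ground states that range from product states to highly entangled twin-Fock and Dicke states [1,2]. They are selected by the magnetization $m$ and by the competition between the spin-dependent interaction $c$ and the quadratic Zeeman energy $q$. Jiang, Zhao, Webb, and Liu mapped the phase diagram of sodium by sweeping $q$ with a microwave field [3]. Their method reproduced the mean-field populations for $q>0$, and for $q<0$ when $|m|\ge0.4$. They traced its failure at smaller $|m|$ to a collapsing energy gap.

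Several groups have since worked around this gap. Sweeps have produced twin-Fock and Dicke states in rubidium [4,5]. However, at $m=0$ the minimum gap scales as $N^{-1/3}$ for $c<0$ and as $N^{-1}$ for $c>0$ [2,6,7], so adiabatic times grow as a power of $N$. Harmonic shortcuts accelerate the preparation on the polar side of the transition [6,8]. Numerically designed protocols cross it, reaching a twin-Fock fidelity above 96% at $N=1000$ [7] and a Dicke fidelity near 99% [9]. To our knowledge, none of these works establishes how the minimum time scales with $N$. Logarithmic time has been proved for the different task of GHZ encoding, using engineered two-body couplings and single-qubit fields [10]. Those controls are not available when only $q$ is varied.

In this paper, we determine the order of the minimum preparation time in every phase. The main obstacle is that $q$ cannot displace a nearly empty mode. It can only squeeze that mode into a broad distribution. We overcome this by sending the distribution around a separatrix of the spin dynamics [11] while weakly modulating $q$. The modulation acts as a programmable phase plate, and two round trips produce a narrow Gaussian packet that can then be steered anywhere. The construction draws on Melnikov's integral [12], Maslov's construction [13], Gaussian wave-packet dynamics [14], and amplitude shaping by phase masks [15]. Packet targeting in chaotic systems [16] is a related idea.

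In the single-mode approximation, with $\hbar=1$, the Hamiltonian is
$$\hat H=\frac{c}{2N}\mathbf S^2-q(t)N_0. \tag{1}$$
It conserves $M=N_{+1}-N_{-1}$, which we take nonnegative. As $N\to\infty$, we let either $M$ stay fixed, in which case $m=0$, or $M/N\to m\in(0,1)$. Put $s=\sqrt{1-m^2}$. The antiferromagnetic (AFM) phase is $q<c-|c|s$. The polar phase is $m=0$, $q>|c|-c$. The interior of the remaining region is the broken-axisymmetry (BA) phase.

We start from the high-field ground state, which has $N_{+1}=M$ and $N_0=N-M$. Let $T_\varepsilon$ be the infimum of the times in which a piecewise continuous $q(t)$, of unrestricted size, prepares a given target with fidelity at least $1-\varepsilon$.

**Theorem.** *Fix $c\ne0$ and $0<\varepsilon<1$. Let the target be the ground state of Eq. (1), in the sector $(N,M)$, at a fixed $q$ inside one of the three phases.*

*(a) In the polar phase, and in the BA phase with $m>0$, $T_\varepsilon=O(1)$.*

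*(b) In all other cases, for large $N$,*
$$[C_--o(1)]\frac{\ln N}{|c|}\le T_\varepsilon\le C_+\frac{\ln N}{|c|}. \tag{2}$$
*Here $C_+$ depends only on $m$. In the AFM phase, $C_-=1/(2s)$ for $m>0$ and $C_-=1$ for $m=0$. In the BA phase with $m=0$, $C_-=1/2$. The AFM bounds also hold for the Fock state with the smallest $N_0$.*

The last target is the twin-Fock state when $M=0$ and $N$ is even. The balanced Dicke state is the case $c<0$, $M=q=0$. Since $C_+$ is independent of $\varepsilon$, the fidelity can tend to one within the time in Eq. (2).

We first reduce Eq. (1) to a chain. Set $z=(2N_0+1)/4$ and $n=N/2+3/4$, and use the energy unit $E_0=4cn/N\to2c$. Up to a constant, $\hat H/E_0$ is the $w=1$ case of
$$H=-\frac{z^2}{n}+uz+\frac{wB+\bar wB^\dagger}{2},\qquad B|z\rangle=b(z+\tfrac12)|z+1\rangle, \tag{3}$$
$$b(z)=\frac1n\sqrt{(z^2-\mu^2)[(n-z)^2-\mu'^2]}.$$
Here $u=1-2q/E_0$ and $\mu'=M/2$, while $\mu=-1/4$ for even $N-M$ and $\mu=1/4$ for odd $N-M$. We treat the two parities separately. The variable $z$ runs in unit steps from $\kappa=\mu+1/2$ to $n-\mu'-1/2$, and the initial state is the top site. Changing the sign of $c$ conjugates the dynamics. Because the initial and target states are real, we may evolve with $H$ for either sign.

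The reflection $z\to n-z$ preserves the form of Eq. (3) and exchanges $\mu$ with $\mu'$. We call an end of the chain a *pole* if its index stays fixed as $n\to\infty$. The bottom is always a pole, and the top is one when $M$ is fixed. Whenever we work at a pole, we place it at the bottom. In the calculations, $m$ stands for $|\mu'|/n$, which converges to the value above. With $y=z/n$,
$$b=nf(y)\sqrt{1-\mu^2/z^2},\qquad f(y)=y\sqrt{(1-y)^2-m^2}.$$
Differentiation gives $f''\le-2$, with strict inequality for $m>0$.

Fast changes of $q$ give us three further operations.

- A short pulse applies a kick $e^{i\phi z}$.
- In the frame rotating with an added term $\dot\phi z$, one has $w=e^{i\phi(t)}$. Any piecewise continuous $w(t)$ with $|w|\le1$ is a weak limit of such phases. At fixed $N$ the propagators then converge, so all these $w$ are admissible to arbitrary accuracy.
- Running $(\bar w,u)$ backward in time transposes the propagator. Thus a transfer $\psi\to\chi$ yields a transfer $\bar\chi\to\bar\psi$ of equal duration.

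We compare states in norm, up to a global phase. By Duhamel's formula, the error of an approximate solution is at most the time integral of the norm of its residual in the Schrödinger equation. Errors of successive stages add. Constants hidden in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $n$, and $C$ depends only on $m$.

A *packet* with center $z_c$ and parameter $\zeta$, where $\operatorname{Im}\zeta>0$, is the normalized state
$$\psi(z)\propto\exp\!\left[\frac{i\zeta(z-z_c)^2}{2b(z_c)^2}\right]. \tag{4}$$
We call it a *bulk packet* if $z_c/n$ stays in a compact subset of $(0,1-m)$ and $\zeta/n$ stays in a compact subset of the upper half-plane.

**Lemma 1.** *Up to a kick and an error $o(1)$, a BA ground state is a bulk packet. An AFM or polar ground state is a fixed vector at the corresponding pole.*

*Proof.* Let $\pm$ be the sign of $c$, and apply the kick $(-1)^{z-\kappa}$ if $c>0$. The ground state minimizes
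$$\sum_z\tfrac12b(z+\tfrac12)|\psi(z+1)-\psi(z)|^2+\sum_zU(z)|\psi(z)|^2,$$
where $U=\pm(uz-z^2/n)-[b(z+\frac12)+b(z-\frac12)]/2$. Concavity of $f$ gives $U\ge ne(z/n)-O(1)$, with $e(y)=\pm(uy-y^2)-f(y)$. The function $e$ is convex, and strictly so unless $c>0$ and $m=0$. The AFM, polar and BA phases correspond respectively to $e'(0)>0$, to $m=0$ with $e'(1)<0$, and to a nondegenerate interior minimum $y_*$.

In the BA case, a Gaussian trial state bounds the kinetic sum by $O(1)$ and $\langle(z-ny_*)^2\rangle$ by $O(n)$. The ground states are therefore precompact in the variable $X=(z-ny_*)/\sqrt n$. Near the minimum, $U-ne=o(1)$. By lower semicontinuity, every limit minimizes $\int[f(y_*)|\psi'|^2+e''(y_*)X^2|\psi|^2]dX$, so it is the Gaussian ground state.

In the AFM case, $e(y)\ge e'(0)y$, and the trial state $|\kappa\rangle$ gives $\langle z\rangle=O(1)$. The ground states are again precompact. Their limit is the unique ground state of the limiting chain, which is Eq. (5) below with $w=-1$ and $u=e'(0)+s$. The polar case follows by reflection. ∎

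Near a pole, the dynamics is that of an $su(1,1)$ representation [17]. Let $K_+|z\rangle=\sqrt{(z+1/2)^2-\mu^2}\,|z+1\rangle$ and $K_-=K_+^\dagger$. Extending $B$ by zero above the top site, we have
$$H_{\rm lin}=uz+\frac s2(wK_++\bar wK_-),\qquad \|(H-H_{\rm lin})\psi\|\lesssim\frac{\|z^2\psi\|}{n}. \tag{5}$$
The choices $w=\pm i$, $u=0$ generate $D_r=e^{r(K_+-K_-)/2}$ in time $|r|/s$. Since $\|z^2D_r\psi\|\lesssim e^{2|r|}\|z^2\psi\|$, the error of this operation is $O(e^{2|r|}\|z^2\psi\|/n)$.

We identify $|\kappa+j\rangle$ with the normalized function proportional to $(-1)^jx^{2\kappa-1/2}e^{-x^2/2}L_j^{2\mu}(x^2)$ on $x>0$. Then $D_r$ is the dilation $x^2\to e^rx^2$. The kick $(-1)^j$ is the Hankel transform $\mathcal F$, whose kernel is $\sqrt{xx'}J_{2\mu}(xx')$. For a profile $a(\tau)$, define two states by
$$(Va)(x)=\sqrt{2/x}\;a\big(\ln(x^2/4)\big),\qquad (Wa)(z)=z^{-1/2}a(\ln z).$$
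The map $V$ is unitary, and $D_rVa=Va(\cdot-r)$.

We also need a discrete WKB expansion. Suppose that $|b^{(k)}|\lesssim z^{1-k}$ and $|A^{(k)}|\lesssim\mathcal A z^{-1/2-k}$ for $k\le2$, and that $\Phi$ is real with $|\Phi^{(k)}|\lesssim z^{1-k}$ for $k=2,3$. Taylor's formula gives
$$\frac{wB+\bar wB^\dagger}{2}Ae^{i\Phi}=e^{i\Phi}\Big[b\operatorname{Re}(we^{-i\Phi'})A-i\big(vA'+\tfrac12v'A\big)\Big]+O(\mathcal Az^{-3/2}), \tag{6}$$
where $v=b\operatorname{Im}(we^{-i\Phi'})$. If $A$ is supported in $z\gtrsim R$, the remainder has norm $O(\mathcal A/R)$. Dropping $\mu$ from $b$ changes the result only within this remainder.

**Lemma 2.** *If $a$ is smooth and compactly supported in $\tau\ge\ln R$, with $R$ large, then $\|Va-Wa\|\lesssim\|a\|_{C^2}/R$.*

*Proof.* Apply Eq. (6) to $K_\pm$, with $w=i$ and $\Phi=0$. It shows that the $r$ derivative of $D_{-r}Wa(\cdot-r)$ has norm $O(e^{-r}\|a\|_{C^2}/R)$. This vector therefore has a limit $\chi$ as $r\to\infty$, within the stated distance of $Wa$.

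To identify $\chi$, note that $|\kappa\rangle=Va_0$ with $a_0=\Gamma(2\kappa)^{-1/2}(4e^\tau)^\kappa e^{-2e^\tau}$. Also,
$$\langle\kappa+j|D_r|\kappa\rangle=\sqrt{\frac{\Gamma(j+2\kappa)}{j!\,\Gamma(2\kappa)}}\,\frac{\tanh^j(r/2)}{\cosh^{2\kappa}(r/2)}.$$
For $j\asymp e^r\to\infty$, this is asymptotic to $Wa_0(\cdot-r)$. Hence $\chi$ and $Va$ have the same inner product with every $D_{r'}|\kappa\rangle$. These vectors span a dense set, because the Fourier transform of $a_0$ is a nonzero multiple of $\Gamma(\kappa-ik)$ and never vanishes. Thus $\chi=Va$. ∎

Our method has three stages, and the first uses the separatrix. Let $\Lambda=n^\delta$ with $\delta=\frac38(\frac23)^L$, where $L$ is a sufficiently large absolute integer.

**Lemma 3.** *Let $a\in C_c^\infty(\mathbb R)$, let $\varphi$ be a real trigonometric polynomial, and let $\lambda\in\{0,\Lambda\}$. A control of duration $(2/s)\ln n+O(1)$ takes $Va$ to $V\tilde a$ with error $o(1)$, where*
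$$\tilde a(\tau)=e^{i\varphi(\tau)+i\lambda x}a(-\tau),\qquad x=2e^{\tau/2}. \tag{7}$$

*Proof.* For $w=i$ and $u=0$, the classical Hamiltonian is $\mathcal H=-y^2+f(y)\sin\theta$. On its zero level, $\dot y^2=y^2(s^2-2y)$. The separatrix is therefore
$$y(\xi)=\frac{s^2}{2}\operatorname{sech}^2\frac{s\xi}{2},$$
where $\xi$ is the time along the orbit. It stays below $1-m$. The angle $\theta$ increases from $0$ to $\pi$, since $\dot\theta=2y-y^2f'/f\ge y$.

We attach a state to a profile $A(\xi)$ by Maslov's construction [13]. On the branches $\pm\xi>1$, put
$$J_\pm A(z)=e^{i\Phi_\pm(z)}|n\dot y|^{-1/2}A(\xi),\qquad \Phi_\pm'=\theta,$$
where $\xi$ is determined by $y(\xi)=z/n$. On the turning region $|\xi|<2$, put
$$J_0A(z)=\frac1{\sqrt{2\pi}}\int e^{i[z\theta-n\Sigma(\theta)]}\,\dot\theta^{-1/2}A(\xi(\theta))\,d\theta,\qquad \Sigma'=y.$$
Nonstationary phase allows us to cut $J_0A$ off near both ends of the chain with negligible error. With a suitable choice of the constants in $\Phi_\pm$, stationary phase gives $J_0A=J_\pm A+O(\|A\|_{C^p}/n)$ in norm on the overlaps. Here and below, $p$ is an absolute integer, which we enlarge when necessary.

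Take a partition of unity $\chi_i(\xi)$ and set $JA=\sum_iJ_i(\chi_iA)$. For profiles with support of bounded length, on which $ny\gtrsim R$,
$$\|HJA+iJA'\|\lesssim\frac{\|A\|_{C^p}}{R},\qquad \Big\|\frac znJA-J(yA)\Big\|\lesssim\frac{\|A\|_{C^p}}{n}. \tag{8}$$
For $J_\pm$, the first bound is Eq. (6) and the second holds with zero error. For $J_0$, $z$ acts as $i\partial_\theta$, and $H/n$ is the Weyl quantization of $\mathcal H$ up to $O(n^{-2})$. The first-order WKB expansion then reads
$$H(e^{-in\Sigma}G)=e^{-in\Sigma}\big[-i\big(\dot\theta G'+\tfrac12(\partial_\theta\dot\theta)G\big)+O(1/n)\big],$$
which gives the first bound for $G=\dot\theta^{-1/2}A$. The second follows by differentiating $e^{-in\Sigma}G$. The terms containing $\chi_i'$ cancel to $O(\|A\|_{C^p}/n)$, because $\sum_i\chi_i'=0$.

Now take $R=n^{1/4}$ and $T=s^{-1}\ln(2s^2n/R)$. Apply $D_{\ln R}$, and then evolve over $-T\le t\le T$ with $w=i$ and $u=h(t)/n$. By Eq. (8), an approximate solution is $JA_t$, where
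$$A_t(\xi)=\sqrt s\,a\big(s(\xi-t)\big)\exp\Big[-i\int_{-T}^th(t')\,y(\xi-t+t')\,dt'\Big].$$
For $z\asymp R$ we have $y=2s^2e^{-s|\xi|}[1+O(R/n)]$. Up to constants, $\Phi_-=O(R^2/n)$ and $\Phi_+=\pi z+O(R^2/n)$. Lemma 2 thus identifies $JA_{-T}$ with $D_{\ln R}Va$. At $t=T$, we apply $(-1)^{z-\kappa}$ and then $D_{-\ln R}$. The resulting profile is
$$a(-\tau)\exp\Big[-i\int_{-T}^Th(t)\,y(t-\tau/s)\,dt\Big].$$

This Melnikov integral acts diagonally on exponentials:
$$\int_{-\infty}^\infty e^{kst}\,y(t-\tau/s)\,dt=\frac{2\pi sk}{\sin\pi k}\,e^{k\tau},\qquad|\operatorname{Re}k|<1. \tag{9}$$
The multiplier never vanishes. Imaginary values of $k$ therefore produce $\varphi$, and the additional term $-(2\lambda/\pi s)e^{st/2}$ in $h$ produces $\lambda x$.

Truncating the integral at $\pm T$ costs $O(\Lambda n^{-3/8})$. Moreover, $|h|/n\lesssim\Lambda n^{-5/8}$. Since $|y^{(k)}|\lesssim y$, we also have $\|A_t\|_{C^p}\lesssim\Lambda^p$. The two dilations cost $O(R^2\Lambda^4/n)$. After enlarging $p$, the total error is $O(\Lambda^pn^{-1/4}\ln n)$, which vanishes once $p\delta<1/4$. The duration is $2T+(2/s)\ln R$. ∎

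By density, Lemma 3 extends to any fixed $a\in L^2$ and any measurable $\varphi$, with any prescribed accuracy. The smooth approximations are chosen first, and then $n\to\infty$.

**Lemma 4.** *Any fixed unit vector at a pole can be taken, with any prescribed accuracy and in time $C\ln n+O(1)$, to a packet with $z_c=n^{1/4}$, $\operatorname{Re}\zeta=0$ and $\operatorname{Im}\zeta\asymp\Lambda^2$.*

*Proof.* Let $g_*(x)=\pi^{-1/4}e^{-(x-x_0)^2/2}$, with $x_0$ so large that its weight on $x<0$ is below the required accuracy. Let $g_1$ be the modulus of the input and $g_2$ that of $g_*$, both after the reflection $\tau\to-\tau$. Approximate them by smooth, positive, normalized functions. Their cumulative distributions define a smooth map $X$ with $X'>0$ and $g_2(X)^2X'=g_1^2$.

A first round trip, with $\lambda=0$, prepares $g_1e^{ikS}$, where $S'=X$ and $k$ is a constant. Apply $\mathcal F$. At large argument its kernel is $\sqrt{2/\pi}\cos(xx'-\mu\pi-\pi/4)+O(1/xx')$. After cutting $g_1$ off to a compact interval, stationary phase and unitarity show that the modulus approaches $k^{-1/2}g_2(x/k)$ in $L^2$ as $k\to\infty$. Fix a large $k$ and undo this dilation. We now have a fixed vector whose modulus is as close to $g_2$ as required.

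A second round trip, with $\lambda=\Lambda$, removes its phase and prepares $g_*(x)e^{i\Lambda x}$. By the same kernel asymptotics, $\mathcal F$ turns this into
$$\pi^{-1/4}e^{-(x-\Lambda)^2/2-ix_0(x-\Lambda)},$$
within the accuracy already allowed. Cut this function off smoothly at a large fixed $|x-\Lambda|$, and dilate it so that $x=\Lambda$ corresponds to $z_c=n^{1/4}$. Equation (5) and Lemma 2 give an error $O(n^{-1/2}+\Lambda^{5/2}n^{-1/4})$. On the support,
$$x-\Lambda=\frac{\Lambda(z-z_c)}{2z_c}+O(1/\Lambda).$$
A kick removes the linear phase and leaves the required packet. ∎

In the second stage, we narrow this packet and move it into the bulk. Write $w=\alpha+i\beta$ and choose $u=2z_c/n-\alpha b'(z_c)$. Expanding $b(z\pm\frac12)$ about $z_c$ and $\psi(z\pm1)$ about $z$ to second order shows that Eq. (4) evolves according to
$$\dot z_c=\beta b,\qquad\dot\zeta=\gamma+\frac\alpha b\zeta^2,\qquad\gamma=\frac{2b^2}{n}-\alpha b^2b''. \tag{10}$$

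To bound the residual, define
$$\Delta=(\operatorname{Im}\zeta)^{-1/2},\qquad\eta=|\zeta|\Delta,\qquad\sigma_z=b\Delta,\qquad\sigma_\theta=\eta/b.$$
Then $\sigma_z\sigma_\theta\ge1$ and $\|(z-z_c)^k\psi^{(l)}\|\lesssim\sigma_z^k\sigma_\theta^l$. In every use below, both $\sigma_\theta$ and the ratio of $\sigma_z$ to the distance from the nearer end are bounded by a negative power of $n$. Gaussian tails are therefore negligible, and the Taylor remainder has norm
$$\mathcal E\lesssim b\sigma_\theta^3+b_1\sigma_z\sigma_\theta^2+b_2\sigma_z^2\sigma_\theta+b_3\sigma_z^3. \tag{11}$$
Here $b_k$ is the maximum of $|b^{(k)}|$ within half that distance of $z_c$.

Let $y_0=(1-m)/2$. Between a pole and $ny_0$, we have $b\asymp z$, $b_1\lesssim1$, $b_2\lesssim n^{-1}+z^{-3}$ and $b_3\lesssim n^{-2}+z^{-4}$. Writing $z$ for $z_c$, Eq. (11) becomes
$$\mathcal E\lesssim\frac{\eta^3}{z^2}+\frac{\Delta\eta^2}{z}+\frac{z\Delta^2\eta}{n}+\frac{z^3\Delta^3}{n^2}. \tag{12}$$

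**Lemma 5.** *In time $C\ln n$ and with error $o(1)$, the packet of Lemma 4 can be taken to a packet with $z_c=ny_0$ and $\eta+n\Delta\lesssim n^{5/8}$.*

*Proof.* Suppose that $\operatorname{Re}\zeta=0$, $n^{-1/4}\lesssim\Delta\lesssim n^{-\delta}$ and $\Delta^{-5/3}\lesssim z_c\le\sqrt n$. Put $F=\Delta^{-5/2}$. With $\alpha=0$ and $\beta=\pm1$, move the packet out to $\sqrt{nF}$ and back to $F$. By Eq. (10), $\Delta$ is unchanged, while $\operatorname{Re}\zeta$ grows to order $F$.

On the way out, $\eta\lesssim\Delta^{-1}+\Delta z^2/n$, so Eq. (12) gives
$$\mathcal E\lesssim\Delta^{1/3}+\Delta^3z^2/n\lesssim\Delta^{1/3}. \tag{13}$$
On the way back, $\eta\asymp F\Delta$ and $z\ge F$, so $\mathcal E\lesssim F\Delta^3=\Delta^{1/2}$.

Next hold the center at $F$, with $\alpha=1$ and $\beta=0$. The variable $\omega=1/\zeta$ obeys $\dot\omega=-1/b-\gamma\omega^2$. Initially $\operatorname{Re}\omega\asymp1/F$ and $|\operatorname{Im}\omega|\asymp(F\Delta)^{-2}=\Delta^3$. Since $|\gamma|\lesssim F^2/n+1/F$ and $F\ll n$, we have $\gamma\omega^2=o(1/F)$ and $\gamma\operatorname{Re}\omega=o(1)$. Thus $\operatorname{Re}\omega$ reaches zero in time $O(1)$, while $\operatorname{Im}\omega$ changes by a factor $1+o(1)$. During this interval $\eta=|\operatorname{Im}\omega|^{-1/2}\asymp F\Delta$ and the width is $O(\Delta)$, so again $\mathcal E\lesssim\Delta^{1/2}$.

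The resulting packet has $\operatorname{Re}\zeta=0$, width $\Delta'\asymp\Delta^{3/2}$ and center $F\asymp\Delta'^{-5/3}$. We can therefore repeat the step. Starting from $\Delta\asymp n^{-\delta}$, exactly $L$ steps give $\Delta\asymp n^{-3/8}$. Each takes time at most $C\ln n$ and has error $o(1)$.

Finally, move out to $ny_0$ with $\alpha=0$. The first inequality in Eq. (13) gives $\mathcal E\lesssim n^{-1/8}$, and on arrival $\eta\lesssim n\Delta\asymp n^{5/8}$. ∎

The third stage sets the final shape and position of the packet.

**Lemma 6.** *The packet of Lemma 5 can be taken to any bulk packet in time $C\ln n+O(1)$. Any two bulk packets can be connected in time $O(1)$. For $m>0$, the initial state can be taken to a bulk packet in time $O(1)$. All errors are $o(1)$.*

*Proof.* Hold the center at $ny_0$, and regard $\zeta/n$ as a point of the hyperbolic upper half-plane. Its distance $\varrho$ from $i$ satisfies $2\cosh\varrho=\eta^2/n+n\Delta^2$. Equation (12) then gives $\mathcal E\lesssim n^{-1/2}e^{3\varrho/2}$. For the packet of Lemma 5, $e^\varrho\lesssim n^{1/4}$.

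For $\alpha>0$, Eq. (10) is a periodic rotation about a point that converges to $if^{3/2}\sqrt{2/\alpha-f''}$. The choices $\alpha=1$ and $\alpha=1/2$ give two centers at a distance $d\asymp1$, with periods of order one.

Rotate about one center until the point lies on the ray through the other. If the radius exceeds $2d$, switching centers then reduces it by $d$. Repeat until the radius is at most $2d$. The orbit now meets the circle of radius $d$ about the other center, so one more switch takes the point exactly to the current center. Periodicity makes every move reversible.

Hence any two points can be connected in time $C(1+\varrho_1+\varrho_2)$, where $\varrho_1$ and $\varrho_2$ are their distances from $i$. Throughout, $\varrho\le\max(\varrho_1,\varrho_2)+O(1)$, so the error is $O(n^{-1/8}\ln n)$. Moving between bulk positions with $\alpha=0$ takes time $O(1)$, has error $O(n^{-1/2})$, and shifts $\zeta/n$ by a bounded real number. This shift can be compensated beforehand, which proves the first two claims.

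For the third, let $j$ count sites from the top. When $m>0$, the hopping there is $v_0\sqrt{n(j+1)}\,[1+O((j+1)/n)]$, with $v_0\asymp1$. Choose $u$ to cancel the term linear in $j$, and take $w=i$ in the reflected chain. To leading order this displaces an oscillator. It prepares a coherent state of mean $j_0=n^{1/4}$ with error $O(j_0^2/n)$. By Stirling's formula, this is a packet with $\operatorname{Re}\zeta=0$ and $\operatorname{Im}\zeta\asymp n$, up to $o(1)$.

Continue into the bulk with $\alpha=0$. Here $b\asymp\sqrt{nj}$, $b_k\lesssim\sqrt n\,j^{1/2-k}$ and $\sigma_z\asymp\sigma_\theta^{-1}\asymp\sqrt j$. Equation (11) gives $\mathcal E\lesssim\sqrt n/j$. Since $dt=dj/b$, the duration is $O(1)$ and the error is $O(j_0^{-1/2})$. ∎

We can now prove the upper bounds. A polar target is asymptotically the ground state of Eq. (5) with $w=-1$ and $u>s$, up to a kick. This state is $D_r|\kappa\rangle$ for a fixed $r$, so it is reached in time $O(1)$.

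For the other targets, we first take the initial state to a bulk packet. This requires time $O(1)$ for $m>0$, and $C\ln n+O(1)$ for fixed $M$ by Lemmas 4–6. Lemmas 1 and 6 then give any BA target in a further time $O(1)$.

An AFM target, or the Fock state $|\kappa\rangle$, is asymptotically a fixed real vector at a pole. Lemmas 4–6 take it to a bulk packet. The transposed protocol takes the conjugate packet, which is also a bulk packet, back to the target. The accuracy $\varepsilon$ enters only the $O(1)$ terms in the durations, so $C_+$ depends only on $m$.

To see why the logarithm cannot be removed, we use a standard weighted-norm argument. Let $\Theta(z)$ be the sum of $1/b$ over the bonds between $z$ and the top site. For $\lambda>0$, the anti-Hermitian part of $e^{\lambda\Theta}He^{-\lambda\Theta}$ is tridiagonal and independent of $u$. Its entries have modulus at most $\frac12b\sinh(\lambda/b)$. Every bond has $b\gtrsim1$, so its norm is at most $\lambda[1+O(\lambda^2)]$. Since $\Theta=0$ on the initial state, every control obeys
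$$\|\mathbf 1_{\Theta\ge\Theta_0}\psi(T)\|\le\exp\big\{\lambda[1+O(\lambda^2)]T-\lambda\Theta_0\big\}. \tag{14}$$

Near a pole $b\simeq sz$, so passing between a pole and the bulk adds $s^{-1}\ln n+O(1)$ to $\Theta$. For $m>0$, the top end adds only $O(1)$. By Lemma 1, the target has all but $o(1)$ of its weight in $\Theta\ge[2C_--o(1)]\ln n$. Taking $\lambda$ small and fixed in Eq. (14) shows that the fidelity tends to zero whenever $T$ is smaller than this by a fixed fraction. Dividing by $|E_0|\to2|c|$ gives the lower bound in Eq. (2) and completes the proof.

In conclusion, we have shown that the quadratic Zeeman energy alone prepares the many-body ground states of all three phases, for either sign of $c$, in a time at most logarithmic in $N$. This includes the region $|m|<0.4$, $q<0$ left open in Ref. [3]. For twin-Fock and Dicke states, it replaces the power-law time of adiabatic sweeps by a logarithm of optimal order. The result is asymptotic and applies to a lossless single-mode condensate with definite $N$ and $M$, and with no bound on the amplitude or bandwidth of $q(t)$. We have not matched the constants in Eq. (2), nor treated sequences with $1\ll M\ll N$ or targets on the transition lines, such as the singlet at $m=q=0$ for $c>0$.

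---

[1] D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. **85**, 1191 (2013).

[2] Z. Zhang and L.-M. Duan, Phys. Rev. Lett. **111**, 180401 (2013).

[3] J. Jiang, L. Zhao, M. Webb, and Y. Liu, arXiv:1404.7102.

[4] X.-Y. Luo *et al.*, Science **355**, 620 (2017).

[5] Y.-Q. Zou *et al.*, Proc. Natl. Acad. Sci. USA **115**, 6381 (2018).

[6] A. Sala *et al.*, arXiv:1607.04119.

[7] P. Xu, S. Yi, and W. Zhang, arXiv:1907.13310.

[8] L. Xin, M. S. Chapman, and T. A. B. Kennedy, arXiv:2109.12168.

[9] S.-F. Guo *et al.*, arXiv:2011.11987.

[10] L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, arXiv:2608.26241.

[11] W. Zhang, D. L. Zhou, M.-S. Chang, M. S. Chapman, and L. You, Phys. Rev. A **72**, 013602 (2005).

[12] V. K. Melnikov, Trans. Moscow Math. Soc. **12**, 1 (1963).

[13] V. P. Maslov and M. V. Fedoriuk, *Semi-Classical Approximation in Quantum Mechanics* (Reidel, 1981).

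[14] E. J. Heller, J. Chem. Phys. **62**, 1544 (1975); G. A. Hagedorn, Commun. Math. Phys. **71**, 77 (1980).

[15] O. Bryngdahl, J. Opt. Soc. Am. **64**, 1092 (1974); K. Beauchard and E. Pozzoli, arXiv:2410.02383.

[16] S. Tomsovic, J. D. Urbina, and K. Richter, Phys. Rev. Lett. **130**, 020201 (2023).

[17] A. Perelomov, *Generalized Coherent States and Their Applications* (Springer, 1986).
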